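\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{On Kotzig's path decomposition problem for odd regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotzig proved in 1957 that a cubic graph decomposes into paths of length three if
and only if it has a perfect matching, and asked which $d$-regular graphs decompose
into paths of length $d$ when $d$ is odd. We show that, unless
$\mathrm{NP}=\mathrm{coNP}$, this question has a good characterization for no odd
$d\geq 5$: the decision problem is NP-complete. It remains so for graphs of large
girth with a matching that misses only two vertices, although at large girth a
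perfect matching guarantees a decomposition. We also prove that the corresponding
packing problem has no polynomial-time approximation scheme unless
$\mathrm{P}=\mathrm{NP}$.

\smallskip
\noindent\textbf{Keywords.} Path decomposition, regular graphs, perfect matchings,
NP-completeness.
\end{abstract}
\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and a \emph{$d$-path} is a path with $d$
edges. A graph \emph{decomposes} into $d$-paths if its edge set is a disjoint union
of edge sets of $d$-paths. Gallai conjectured that $\lceil n/2\rceil$ paths suffice
to decompose any connected graph on $n$ vertices. Lov\'asz~\cite{Lovasz} proved this
when all degrees are odd. Thus, for odd $d$, every $d$-regular graph decomposes into
$n/2$ paths, whose average length is $d$.

Kotzig~\cite{Kotzig} asked when all these paths can have the same length:
\emph{for odd $d$, which $d$-regular graphs decompose into $d$-paths?} He showed that
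for $d=3$ the answer is those with a perfect matching (see also~\cite{BF}). For larger
$d$, Favaron, Genest and Kouider~\cite{FGK} conjectured that a perfect matching is
sufficient. Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{MMPS}, who restate
Kotzig's question as their Problem~1.1, gave an approximate answer: as $d\to\infty$,
all but a vanishing fraction of the edges of any $d$-regular graph can be decomposed
into paths of length $(1-o(1))d$. We show that the exact question is intractable in
every degree that Kotzig left open.

\begin{theorem}\label{thm:npc}
For every odd $d\geq5$, it is NP-complete to decide whether a $d$-regular graph
decomposes into $d$-paths.
\end{theorem}

Hence, unless $\mathrm{NP}=\mathrm{coNP}$, the absence of a decomposition cannot
always be certified in polynomial time, as it can for $d=3$ by Tutte's theorem.

The exact results known for general $d$ concern graphs with a perfect matching. The
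following one is the basis of the work of Botler and Jim\'enez~\cite{BJ} on Gallai's
conjecture for even regular graphs.

\begin{theorem}[Botler et al.~\cite{BMOW,BMW}]\label{thm:known}
Let $d\geq5$ be odd. Every $d$-regular graph of girth at least $d-1$ that has a
perfect matching decomposes into $d$-paths.
\end{theorem}

Our main result contains Theorem~\ref{thm:npc}. It says that the smallest possible
relaxation of the matching hypothesis in Theorem~\ref{thm:known} turns a problem
whose answer is always yes into an NP-complete one.

\begin{theorem}\label{thm:main}
Let $d\geq5$ be odd and let $g\geq3$. It is NP-complete to decide whether a connected
$d$-regular graph of girth at least $g$, given with a matching that covers all but two
of its vertices, decomposes into $d$-paths.
\end{theorem}

A different reduction shows that, for fixed $d$, even approximate decompositions are
hard to find.

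\begin{theorem}\label{thm:gap}
Let $d\geq5$ be odd and let $g\geq3$. There is $\varepsilon>0$ such that, for
$d$-regular graphs $G$ of girth at least $g$, it is NP-hard to distinguish those that
decompose into $d$-paths from those in which every family of edge-disjoint $d$-paths
leaves at least $\varepsilon|E(G)|$ edges uncovered.
\end{theorem}

Dor and Tarsi~\cite{DT} proved that decomposing an arbitrary graph into copies of a
fixed connected graph with at least three edges is NP-complete. The closest result
we know for regular graphs is due to Diwan et al.~\cite{Diwan}, who proved that
decomposing $d$-regular graphs into $3$-paths is NP-complete for each odd $d\geq5$.
In Kotzig's problem the length equals the degree, so every vertex must be an end of
exactly one path, and our reductions are built on this rigidity.

Our results settle neither Gallai's conjecture nor the conjecture of Favaron, Genest
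and Kouider. The graphs we construct have many cut edges, and we do not know whether
every $2$-edge-connected $d$-regular graph decomposes into $d$-paths.

\subsection{Organization of the paper}
Section~\ref{sec:labels} translates decompositions into integer labellings and
introduces our gadgets. In Section~\ref{sec:main} we show that two unmatched vertices
can encode a pair of disjoint directed paths, which proves Theorem~\ref{thm:main}.
Section~\ref{sec:gap} proves Theorem~\ref{thm:gap} using one further gadget
(Lemma~\ref{lem:arrow}), which is constructed in Section~\ref{sec:arrow}.

\section{Decomposing into trails of length $2k+1$}\label{sec:labels}

Throughout, $d=2k+1$ with $k\geq2$. A \emph{pseudograph} may have loops and parallel
edges. Every edge, including a loop, consists of two \emph{half-edges}, each at one
vertex. The following definition records the position of each edge in its path.

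\begin{definition}\label{def:label}
A \emph{$k$-labelling} of a $(2k+1)$-regular pseudograph assigns to each half-edge a
label in $\{-k,\dots,k\}$ so that
\begin{itemize}
\item[(L1)] the two labels on each edge sum to $0$; and
\item[(L2)] at each vertex exactly one half-edge has label $k$, and the other $2k$
can be split into $k$ pairs, each with labels $j$ and $-1-j$ for some
$j\in\{0,\dots,k-1\}$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs:flow}
In a $k$-labelling the following hold.
\begin{itemize}
\item[(i)] At each vertex the labels sum to $0$, and the number of non-negative
labels exceeds the number of negative labels by exactly one.
\item[(ii)] For each vertex set $U$, the labels at vertices of $U$ on the edges
leaving $U$ sum to $0$. In particular, both labels on a cut edge are $0$.
\end{itemize}
\end{observation}

Indeed, (i) is immediate from (L2), and (ii) follows by summing over $U$ and
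using~(L1).

\begin{lemma}\label{lem:trails}
A $d$-regular pseudograph decomposes into trails of length $d$ if and only if it has
a $k$-labelling.
\end{lemma}

\begin{proof}
Suppose that there are $n$ vertices. A decomposition has $n/2$ trails, and so $n$
trail ends. As the degrees are odd, there is exactly one end at each vertex. For each
trail $v_0e_1v_1\cdots e_dv_d$, give the half of $e_i$ at $v_{i-1}$ the label $k+1-i$
and its half at $v_i$ the label $i-k-1$. The two ends of the trail receive the label
$k$. At each passage through a vertex the two labels lie in $\{-k,\dots,k-1\}$ and
sum to $-1$. Thus (L1) and (L2) hold.

Conversely, the pairs in (L2) link the edges into trails. A trail that leaves a
vertex by label $j$ arrives at the next one by label $-j$. If $j=-k$ it ends there,
and otherwise it leaves by label $j-1$. Since the labels decrease, no trail closes
up. Each trail starts at a label $k$, and its edges are entered by the labels
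$k,k-1,\dots,-k$. So it has length $d$.
\end{proof}

\subsection{A toolbox}

We use the following gadgets, in which all new vertices have degree $d$.

\begin{definition}\label{def:gadgets}
A \emph{stub} at a vertex $v$ is a new vertex with $k$ loops, joined to $v$ by one
edge. A \emph{joint} is a vertex with one stub, $k-1$ loops, and two further
half-edges. A \emph{tied loop} at $v$ is a loop at $v$ subdivided by a joint.
A \emph{merger} is a vertex with $k-1$ tied loops and three further half-edges.
A \emph{splitter} is a vertex with two stubs, $k-2$ tied loops, and three further
half-edges. In each case the further half-edges are called \emph{ports}.
\end{definition}

We say that labels on the ports \emph{extend} if the rest of the gadget can be
labelled so that (L1) holds on its inner edges and (L2) holds at all its vertices.

\begin{lemma}\label{lem:gadgets}
In every $k$-labelling, the ports of a joint, merger or splitter have labels that sum
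to $0$. Moreover, the following hold.
\begin{itemize}
\item[(i)] The edge of a stub has labels $0$, and these extend to its loops.
\item[(ii)] The ports of a joint have labels $f,-f$ with $f\neq0$. All such labels
extend.
\item[(iii)] Exactly one port of a merger has a negative label. The labels $0,f,-f$
for $1\leq f\leq k$, and the labels $1,i,-i-1$ for $1\leq i<k$, extend.
\item[(iv)] Two ports of a splitter have negative labels and the third has a positive
label. In particular, no port has label $-k$. The labels $2,-1,-1$ extend.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion is Observation~\ref{obs:flow}(ii). The set
$S=\{0,\pm1,\dots,\pm k\}$ satisfies (L2), and so does any multiset obtained from it
by replacing one pair $\{j,-1-j\}$ with another such pair.

(i) The edge of a stub is a cut edge. Labelling its loops $\pm1,\dots,\pm k$
produces~$S$.

(ii) Suppose that both ports have label $0$. Together with the stub this gives three
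non-negative labels, and each loop has at least as many non-negative labels as
negative ones. This contradicts Observation~\ref{obs:flow}(i). If $f\neq0$, we label
the loops $\pm j$ for $1\leq j\leq k$ and $j\neq|f|$, which produces $S$.

(iii) By (ii), each tied loop contributes one positive and one negative label. So
exactly one port is negative, by Observation~\ref{obs:flow}(i). For the ports
$0,f,-f$, label the tied loops $\pm j$ for $j\neq f$, producing $S$. For the ports
$1,i,-i-1$, label them $\pm2,\dots,\pm k$. This produces $S$ with $\{0,-1\}$ replaced
by $\{i,-i-1\}$.

(iv) The two stubs contribute two zeros, so the same count shows that exactly two
ports are negative. The third port is the sum of their absolute values and is at
most $k$, so neither of them is $-k$. For the ports $2,-1,-1$, label the tied loops
$\pm3,\dots,\pm k$. This produces $S$ with $\{1,-2\}$ replaced by $\{0,-1\}$.
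\end{proof}

\subsection{From trails to paths}

The next lemma allows us to work with pseudographs from now on.

\begin{lemma}\label{lem:simple}
Fix $d$ and $g$. From a $d$-regular pseudograph $H$ one can construct, in polynomial
time, a $d$-regular graph $H^*$ of girth at least $g$ such that $H^*$ decomposes into
$d$-paths if and only if $H$ has a $k$-labelling. If $H$ is connected, then so is
$H^*$. A matching of $H$ that misses exactly two vertices yields such a matching
of~$H^*$.
\end{lemma}

\begin{proof}
We may assume that $g>d$. By a theorem of Erd\H{o}s and Sachs~\cite{ES}, there is a
$d$-regular graph of girth at least $g$. Let $B$ be a component of its bipartite
double cover, and fix an edge $ab$ of $B$. Since $B$ is connected, regular and
bipartite, $B-ab$ is connected. To obtain $H^*$, replace each edge $uv$ of $H$
(possibly $u=v$) by a new copy of $B-ab$ together with the edges $ua$ and $bv$. Every
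cycle of $H^*$ lies in one copy or contains a path from $a$ to $b$ in one copy. Hence
$H^*$ is simple and has girth at least $g$, and its trails of length $d$ are paths.

By Lemma~\ref{lem:trails}, it remains to compare labellings. In a $k$-labelling of
$H^*$, the labels of $ua$ at $u$ and of $bv$ at $v$ sum to $0$, by
Observation~\ref{obs:flow}(ii). So the labels at the original vertices form a
$k$-labelling of $H$.

Conversely, take a $k$-labelling of $H$ in which the edge $uv$ has label $j$ at $u$.
By K\H{o}nig's theorem, $B$ decomposes into perfect matchings $M_{-k},\dots,M_k$,
which we index so that $ab\in M_j$. Give each edge of $M_i$ the label $-i$ on the
side of $B$ containing $a$, and the label $i$ on the other side. Then every vertex of
$B$ sees each of $-k,\dots,k$ once, so (L2) holds there. Transfer the labels $-j$ and
$j$ from the two halves of $ab$ to the half of $ua$ at $a$ and the half of $bv$ at
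$b$. Doing this for every edge of $H$ gives a $k$-labelling of $H^*$.

Finally, let $M$ be a matching of $H$. For $uv\in M$, take $ua$, $bv$, and the other
edges of a perfect matching of $B$ that contains $ab$. For $uv\notin M$, take a
perfect matching of $B$ that avoids $ab$. The result is a matching of $H^*$ that
misses the same vertices as $M$.
\end{proof}

\section{Two unmatched vertices and directed paths}\label{sec:main}

A \emph{theta} is the union of three internally disjoint paths with the same two
ends. Let $H$ be a graph with all degrees in $\{2,3\}$, and let $x$ be a vertex of
degree $3$. An \emph{$x$-factor} of $H$ is a spanning subgraph in which $x$ and
exactly one other vertex have degree $3$, and all remaining vertices have degree $2$.
The two vertices of degree $3$ lie in the same component, which either is a theta or
has a cut edge. In the first case we call the $x$-factor a \emph{theta-factor}.

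Let $\widehat H$ be the $d$-regular pseudograph obtained from $H$ by making $x$ a
splitter, every other vertex of degree $3$ a merger, and every vertex of degree $2$ a
joint. The half-edges of $H$ serve as the ports.

\begin{lemma}\label{lem:theta}
The pseudograph $\widehat H$ has a $k$-labelling if and only if $H$ has a
theta-factor. Every $x$-factor of $H$ yields a matching of $\widehat H$ that misses
exactly two vertices.
\end{lemma}

\begin{proof}
Take a $k$-labelling of $\widehat H$, and let $F$ be the spanning subgraph of $H$
formed by the edges with non-zero labels. For $v\in V(H)$, let $\beta(v)$ be the
number of positive ports at $v$ minus the number of negative ports at $v$. By
Lemma~\ref{lem:gadgets}, we have $\deg_F(x)=3$ and $\beta(x)=-1$, and every other
vertex $v$ satisfies either $\deg_F(v)=2$ and $\beta(v)=0$, or $\deg_F(v)=3$ and
$\beta(v)=1$. By (L1), $\sum_v\beta(v)=0$. Thus $F$ is an $x$-factor. If $F$ had a
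cut edge, then summing the port labels over one side of it would show that its labels
are $0$. Hence $F$ is a theta-factor.

Conversely, let $F$ be a theta-factor, and let $y\neq x$ have degree $3$ in $F$.
Direct two paths of the theta from $x$ to $y$ and give their edges value $1$. Direct
the third path from $y$ to $x$ and give its edges value $2$. Direct each remaining
component of $F$ cyclically, with value $1$. An edge of value $f$ receives the label
$-f$ at its tail and $f$ at its head, and edges of $H$ outside $F$ receive labels $0$.
The ports have labels $2,-1,-1$ at $x$, labels $1,1,-2$ at $y$, and labels $f,-f$ or
$0,f,-f$ with $f\neq0$ elsewhere. All of these extend, by Lemma~\ref{lem:gadgets}.

Now let $F$ be any $x$-factor, with second vertex $y$ of degree $3$. The edges of $H$
outside $F$ form a matching that covers exactly the mergers other than $y$. Add the
stub edge of every joint, including the joints on tied loops, and one stub edge at
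$x$. The resulting matching misses only $y$ and the second stub of $x$.
\end{proof}

We use the following theorem of Fortune, Hopcroft and Wyllie~\cite{FHW}: \emph{given a
digraph $D$ and distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide
whether $D$ has vertex-disjoint directed paths from $s_1$ to $t_1$ and from $s_2$ to
$t_2$.}

\begin{lemma}\label{lem:hard}
It is NP-hard to decide whether $H$ has a theta-factor, even if $H$ is connected and
is given with an $x$-factor.
\end{lemma}

\begin{proof}
Let $(D,s_1,t_1,s_2,t_2)$ be an instance of the problem above, with $D$ loopless.
By adding a new vertex with an arc to every other vertex, we may assume that $D$ is
weakly connected. We may also assume that $s_1t_2$ and $s_2t_1$ are arcs, since
neither can lie on the required paths. Let $D_1$ be obtained by adding new vertices
$x,y$ and the arcs $xs_1$, $t_1y$, $ys_2$, $t_2x$. Then
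\begin{itemize}
\item[(a)] the instance is positive if and only if some directed cycle contains both
$x$ and $y$; and
\item[(b)] there are two disjoint directed cycles, one through $x$ and one through
$y$.
\end{itemize}
For (b), take $xs_1t_2x$ and $ys_2t_1y$.

We first reduce the degrees. Replace each vertex $v\neq x,y$ that is incident with
$m$ arcs by a directed path $v_1\cdots v_m$. Attach the arcs to distinct vertices of
this path, with all entering arcs before all leaving arcs. Every passage through the
path uses the arc between the last entry and the first exit, so a directed cycle
passes through it at most once. Thus the new digraph $D_2$ satisfies (a) and (b).
Its vertices have in-degree and out-degree at most $2$, and total degree at most $3$.

Next, replace each vertex $v\neq x,y$ of $D_2$ by a $4$-cycle $a_vb_vc_vb'_v$. Of the
set of arcs entering $v$ and the set of arcs leaving $v$, one has at most one element.
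Attach this set at $a_v$, and attach the arcs of the other set at $b_v$ and $b'_v$,
at most one at each. Forgetting directions, we obtain a connected graph $H_0$ with
degrees in $\{2,3\}$, in which $x$ and $y$ have degree $2$.

Every $2$-factor of $H_0$ contains both edges at $c_v$ and at least one of $a_vb_v$
and $a_vb'_v$. If it contains both, then the $4$-cycle is one of its components.
Otherwise it passes once through all four vertices, along $a_vb_vc_vb'_v$ or
$a_vb'_vc_vb_v$, and so it uses one arc entering $v$ and one arc leaving $v$.
Conversely, any pair consisting of an entering and a leaving arc is joined by such a
passage. Therefore the $2$-factors of $H_0$ correspond to the families of disjoint
directed cycles of $D_2$ that cover $x$ and $y$. By (b) we can construct a $2$-factor
of $H_0$. By (a), the instance is positive if and only if some $2$-factor has $x$ and
$y$ on the same cycle.

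Finally, obtain $H$ from $H_0$ by subdividing both edges at $y$ and adding a path
$xwy$, where $w$ is a new vertex. All neighbours of $y$ have degree $2$, so $y$ has
degree $3$ in every $x$-factor. Hence the $x$-factors of $H$ are exactly the
subdivided $2$-factors of $H_0$ together with the path $xwy$. Such an $x$-factor is a
theta-factor if and only if $x$ and $y$ lie on the same cycle of the $2$-factor.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:npc} and~\ref{thm:main}}]
A decomposition can be checked in polynomial time. Given $H$ as in
Lemma~\ref{lem:hard}, let $G=(\widehat H)^*$. By Lemmas~\ref{lem:simple}
and~\ref{lem:theta}, $G$ is a connected $d$-regular graph of girth at least $g$, and
we can construct a matching of $G$ that misses exactly two vertices. By the same
lemmas, $G$ decomposes into $d$-paths if and only if $H$ has a theta-factor.
\end{proof}

\section{Approximate decompositions}\label{sec:gap}

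For Theorem~\ref{thm:gap} we need a reduction in which every constraint is local. It
relies on a gadget that forces the largest label.

\begin{lemma}\label{lem:arrow}
For each $k\geq2$ there is a gadget, called an \emph{arrow from $u$ to $v$}, that is
attached by one edge to $u$ and by one edge to $v$ (possibly $u=v$) and has the
following property. In every $k$-labelling, these edges have label $-k$ at $u$ and
label $k$ at $v$. Conversely, these labels extend to the gadget.
\end{lemma}

Arrows reduce the problem to the case $k=2$.

\begin{lemma}\label{lem:raise}
Let $k\geq3$, let $H$ be a $(2k-1)$-regular pseudograph, and let $H^+$ be obtained by
adding an arrow from each vertex of $H$ to itself. The restrictions to $H$ of the
$k$-labellings of $H^+$ are exactly the $(k-1)$-labellings of $H$.
\end{lemma}

\begin{proof}
In a $k$-labelling of $H^+$, each vertex of $H$ has its unique label $k$ on its arrow.
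So no half-edge of $H$ has label $k$, and by (L1) none has label $-k$. Each vertex of
$H$ therefore has exactly one label $-k$, and hence exactly one label $k-1$. Its other
half-edges in $H$ form pairs $\{j,-1-j\}$ with $0\leq j\leq k-2$, as required.
Conversely, given a $(k-1)$-labelling of $H$, pair the label $k-1$ at each vertex with
the label $-k$ of its arrow.
\end{proof}

For $k=2$, arrows turn the problem into one of partially orienting a graph with
prescribed degrees. The general problem of this kind was shown to be NP-complete by
P\'alv\"olgyi~\cite{Pal}, and we give a direct reduction for the degrees we need. An
assignment \emph{exactly satisfies} a clause if it makes exactly one of its literals
true.

\begin{lemma}\label{lem:sat}
From a formula $\Phi$ with three literals in each clause one can construct a
$5$-regular pseudograph $H_\Phi$, of size linear in that of $\Phi$, which has a
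$2$-labelling if and only if some assignment exactly satisfies every clause.
\end{lemma}

\begin{proof}
We first build a \emph{core}. For each clause $C$, take vertices $q_C,r_C,t_C,t'_C$.
For each variable with $h\geq1$ occurrences, take a cycle
\[
p_1u_1p'_1w_1\;p_2u_2p'_2w_2\;\cdots\;p_hu_hp'_hw_h\;p_1 .
\]
Suppose that its $i$-th occurrence is in $C$. If the occurrence is positive, add the
edges $p_iq_C$ and $p'_ir_C$. If it is negated, add $p'_iq_C$ and $p_ir_C$. For each
clause $C$, consider $r_C$ and the three vertices $w_i$ belonging to the occurrences
in $C$. Join two of these four vertices to $t_C$ and the other two to $t'_C$.

To obtain $H_\Phi$, add a stub at each $u_i$ and each $q_C$. Add an arrow from each
of $p_i,u_i,p'_i,w_i,t_C,t'_C$ to itself, an arrow from $t_C$ to $q_C$, and an arrow
from $t'_C$ to $r_C$. All degrees are now $5$.

Exactly one arrow enters each core vertex. So, in a $2$-labelling, no core edge has
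label $2$ or $-2$. If $c$ arrows leave a core vertex, then (L2) says that its pairs
are $c$ copies of $\{1,-2\}$ and $2-c$ copies of $\{0,-1\}$. Consequently, a labelling
of the core satisfying (L1) extends to a $2$-labelling if and only if it has the
following labels at each vertex:
\[
\begin{array}{c|c|c|c|c}
p_i,\ p'_i,\ w_i & u_i & q_C & r_C & t_C,\ t'_C\\ \hline
1,\,0,\,-1 & 1,\,-1 & 0,\,-1,\,-1 & 0,\,0,\,-1,\,-1 & 1,\,1
\end{array}
\]

Consider such a labelling. At each $w_i$ the edge to $t_C$ or $t'_C$ has label $-1$,
so the two cycle edges have labels $0$ and $1$. Let $p$ be one of the vertices
$p_i,p'_i$. At $p$, the edge to $q_C$ or $r_C$ has label $0$ or $1$, the edge to $u_i$
has label $\pm1$, and the remaining cycle edge has label $0$ or $-1$. In this order,
the labels at $p$ are therefore $(0,1,-1)$ or $(1,-1,0)$. Call $p$ \emph{on} in the
first case and \emph{off} in the second.

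The conditions at $u_i$ and at $w_i$ each say that exactly one of the two neighbours
on the cycle is on. Hence either all the $p_i$ are on and all the $p'_i$ are off, or
the reverse. Make the variable true in the first case and false in the second. An
edge from $q_C$ to an occurrence then has label $0$ precisely when that literal is
true. By the condition at $q_C$, the clause $C$ is exactly satisfied.

Conversely, an assignment that exactly satisfies all clauses determines the states of
all $p_i$ and $p'_i$. Give the edges at $t_C$ and $t'_C$ the label $1$ at those
vertices. All conditions in the table then hold. In particular, $r_C$ has label $0$
for each of the two false literals, and label $-1$ on its other two core edges.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gap}}]
Feige~\cite[Proposition~2.1.2]{Feige} deduced the following from the PCP theorem.
There is $\gamma>0$ such that, for formulas with $m$ clauses of three literals in
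which each variable occurs five times, it is NP-hard to distinguish satisfiable
formulas from those in which every assignment falsifies at least $\gamma m$ clauses.

Given such a formula, we apply the usual replacement of each clause $a\vee b\vee c$ by
\[
(\neg a,z_1,z_2),\qquad (b,z_2,z_3),\qquad (\neg c,z_3,z_4),
\]
where $z_1,\dots,z_4$ are new variables. These can be chosen so that all three clauses
are exactly satisfied if and only if $a\vee b\vee c$ is true. Call the new formula
$\Phi$. Its variables occur at most five times. Starting with $H_\Phi$, apply
Lemma~\ref{lem:raise} until the degree is $d$, and then apply Lemma~\ref{lem:simple}.
The resulting graph $G$ has $O(m)$ edges, where constants depend only on $d$ and $g$.
If the original formula is satisfiable, then $G$ decomposes into $d$-paths.

Now suppose that every assignment falsifies at least $\gamma m$ original clauses, and
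take a family of edge-disjoint $d$-paths that leaves $s$ edges of $G$ uncovered. Label
its paths as in Lemma~\ref{lem:trails}, and give the uncovered edges labels $0$. Then
(L1) holds everywhere. At most $2s$ vertices are incident with an uncovered edge, and
every other vertex is an end of an odd number of paths. Since there are at most
$|V(G)|$ ends in total, at most $s$ of these other vertices are ends of more than one
path. Thus (L2) fails at no more than $3s$ vertices.

Make a variable of $\Phi$ true if the half-edge at its vertex $p_1$ that leads towards
$q_C$ or $r_C$ has label $0$, and false otherwise. The arguments above are local. In
Lemmas~\ref{lem:simple} and~\ref{lem:raise}, the conditions at a vertex of the smaller
pseudograph are deduced from those at this vertex, at its neighbours, and inside the
gadgets attached to them. In Lemma~\ref{lem:sat}, the deduction that $C$ is exactly
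satisfied uses only the cycles of its three variables, the core vertices within
distance two of them, and the gadgets attached to those vertices. Each such cycle has
at most $20$ vertices. Hence there is a constant $\rho=\rho(d,g)$ such that $C$ is
exactly satisfied whenever (L2) holds at all vertices within distance $\rho$ of $q_C$
in $G$.

At least $\gamma m$ clauses of $\Phi$ are not exactly satisfied, and each vertex of
$G$ is within distance $\rho$ of at most $d^{\rho+1}$ vertices. Therefore
$\gamma m\leq 3sd^{\rho+1}$. Since $|E(G)|=O(m)$, we obtain $s\geq\varepsilon|E(G)|$
for some $\varepsilon=\varepsilon(d,g)>0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:arrow}}\label{sec:arrow}

Take a vertex $z$, splitters $x_1,\dots,x_k$ and mergers $y_1,\dots,y_{k-1}$, and
write $y_0=x_1$. Join each $x_j$ to $z$ by two edges. For $1\leq i\leq k-1$, join
$y_i$ to $y_{i-1}$ and to $x_{i+1}$. Finally, join $u$ to $z$ and $y_{k-1}$ to $v$.
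Every port is used once, and $z$ has degree $2k+1$.

In a $k$-labelling, some half-edge at $z$ has label $k$, and the other half of that
edge has label $-k$. By Lemma~\ref{lem:gadgets}(iv), this other half is not a port of
a splitter. So the edge is $uz$, and it has label $-k$ at $u$. Only two edges leave
the gadget, so Observation~\ref{obs:flow}(ii) shows that $y_{k-1}v$ has label $-k$ at
$y_{k-1}$ and label $k$ at $v$.

For the converse, give each $x_j$ the labels $2$ and $-1$ on its two edges to $z$, and
the label $-1$ on its third port. Then $z$ has one label $k$, on $uz$, and $k$ pairs
$\{1,-2\}$, so (L2) holds at $z$. Give $y_i$ the label $i$ on its edge to $y_{i-1}$,
the label $1$ on its edge to $x_{i+1}$, and the label $-i-1$ on its third port. These
labels satisfy (L1), and the last port of $y_{k-1}$ has label $-k$. They extend to all
splitters and mergers by Lemma~\ref{lem:gadgets}. \qed

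\end{document}
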